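\documentclass[reprint,amsmath,amssymb,aps,prc]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Bounds on the Cross Section of Inelastic Antideuteron Interaction with Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a closed-form upper bound on the inelastic antideuteron-nucleus cross section $\sigma_{in}$ in the three-body optical model. It uses no eikonal, sudden or cascade approximation, so it remains valid below 100 MeV/n. It includes annihilation, stripping, diffraction splitting and the Coulomb attraction. With potentials fitted to antiproton data, we find $\sigma_{in}\le1.55$ b for the light average nucleus of the ALICE detector at 0.385 GeV/c. The limit becomes 1.81 b when Coulomb splitting is added in leading order. These mechanisms therefore cannot produce the measured central value of about 3 b. At high energies we bound the absorption cross section from both sides in terms of the antiproton-nucleus cross section.
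\end{abstract}

\maketitle

\section{Introduction}

Little is known about the interaction of antinuclei with ordinary matter. Absorption of antideuterons by individual nuclei was measured at Serpukhov, at 13.3 and 25 GeV/c \cite{Denisov71,Binon}. Much lower momenta have since become important, because slow cosmic antideuterons would be an almost background-free signal of dark matter \cite{Aramaki}. Their inelastic cross sections are needed to describe both propagation and detection.

The low-momentum data come from ALICE, which used its own material as the absorber \cite{ALICE}. Above 0.9 GeV/c the data agree with the Glauber parameterization in GEANT4 \cite{Uzhinsky}. In the interval $0.3\le P<0.47$ GeV/c the collaboration reports a possible excess by a factor of up to 2.1, corresponding to about 3 b.

Golubeva \cite{Golubeva} calculated $\sigma_{in}$ with an intranuclear cascade (INC) model for energies from 100 MeV/n to 25--30 GeV/n. The two lowest ALICE points lie below this range and are not reproduced. She pointed to three omitted effects that need study there: three-body dynamics, diffraction splitting and Coulomb splitting. The other treatments known to us are Glauber calculations \cite{Duperray,Uzhinsky} and the recent phenomenological optical-limit model of Cirelli, Di Mauro and Kar \cite{Cirelli}. None of them controls its error at 20 MeV/n. Three-body coupled-channel calculations exist for deuterons \cite{Minomo}, but we know of none for antideuterons.

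In this paper we show that $\sigma_{in}$ can be bounded without solving the three-body problem, because the antinucleon potential is mainly absorptive. Two earlier results are close to ours. Johnson and Goebel \cite{JG} proved, within the eikonal approximation and for purely absorptive interactions, that the optical limit overestimates the reaction cross section of a composite projectile. In optics, Miller et al.\ \cite{Miller} and Molesky et al.\ \cite{Molesky} bounded absorption through the quantity $|\chi|^2/\mathrm{Im}\,\chi$, where $\chi$ is the susceptibility. We borrow this idea, and our function $\mathcal T$ below has the form of the per-channel limit of Ref.~\cite{Molesky}. To our knowledge, the extension to a projectile that can break up, the treatment of the Coulomb field and the resulting antideuteron limits are new.

Section II describes the model and proves the basic inequality. Section III brings it to closed form and compares it with the ALICE data. Section IV gives two-sided bounds at high energies and compares them with the Serpukhov data and the INC. Section V contains the conclusions. All our numbers follow from the formulas by substitution.

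\section{Description of the model}

We use the standard three-body model \cite{Austern} and ignore spins. The antiproton and antineutron are at $\bm r_{1,2}=\bm R\pm\bm r/2$ relative to the nucleus, and
\begin{equation}
\begin{split}
H&=H_0+U,\qquad U=U_1(r_1)+U_2(r_2),\\
H_0&=T_R+T_r+V_{\bar p\bar n}(r)+V_C .
\end{split}
\end{equation}
The Hermitian operator $H_0$ contains the kinetic energies, the binding force and the Coulomb attraction. The $U_j$ are antinucleon optical potentials, fixed at half the beam energy, with $W_j=-\mathrm{Im}\,U_j>0$. We define
\begin{equation}
w_j=|U_j|^2/W_j,\quad w=w_1+w_2,\quad W=W_1+W_2 .
\end{equation}

If $S_l$ is the elastic $S$-matrix element and $k$ is the c.m.\ wave number, then
\begin{equation}\label{sigma}
\sigma_{in}=\frac{\pi}{k^2}\sum_l(2l+1)\left(1-|S_l|^2\right).
\end{equation}
This counts every non-elastic process, including splitting that leaves the nucleus in its ground state.

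Let $\Phi_{El}$ be the scattering state of $H_0$, normalized to $\delta(E-E')$, with an antideuteron incident in the wave $l$. We need two quantities that involve no rescattering by $U$. The first is
\begin{equation}\label{xdef}
x_l=\pi\langle\Phi_{El}|w|\Phi_{El}\rangle .
\end{equation}
The second is the probability $C_l=1-|S_l^0|^2$ that the Coulomb field alone splits the antideuteron, where $S_l^0$ is the elastic element for $H_0$. The basic result is the following.

\emph{At every energy and in every partial wave,}
\begin{equation}\label{main}
\begin{split}
1-|S_l|^2&\le\sin^2\min\left(\frac{\pi}{2},\ \vartheta_l+\theta_l\right),\\
\vartheta_l&=2\arctan\sqrt{x_l},\qquad \theta_l=\arcsin\sqrt{C_l}.
\end{split}
\end{equation}

To prove it, take a normalized wave packet $\Phi(t)$ made of the states $\Phi_{El}$. Let $\Psi(t)$ be the solution for $H$ that coincides with $\Phi(t)$ at $t\to-\infty$. The Schr\"odinger equations give
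\begin{align}
\frac{d}{dt}\langle\Phi|\Psi\rangle&=-\frac{i}{\hbar}\langle\Phi|U|\Psi\rangle,\label{ov}\\
\frac{d}{dt}\|\Psi\|^2&=-\frac{2}{\hbar}\langle\Psi|W|\Psi\rangle .\label{norm}
\end{align}
Denote the limit of $\langle\Phi|\Psi\rangle$ at $t\to+\infty$ by $\mathcal A$. Since $|\mathcal A|\le\|\Psi(+\infty)\|$, Eq.~(\ref{norm}) implies
\begin{equation}
\int dt\,\langle\Psi|W|\Psi\rangle\le\frac{\hbar}{2}\left(1-|\mathcal A|^2\right).
\end{equation}
Also $\int dt\,\langle\Phi|w|\Phi\rangle=2\hbar x$, where $x$ is the average of $x_l$ over the energies in the packet.

Now integrate Eq.~(\ref{ov}) over time and write $|U_j|=\sqrt{w_jW_j}$. The Cauchy--Schwarz inequality, applied jointly to the time integral, the space integral and the sum over $j$, gives
\begin{equation}\label{disc}
\begin{split}
|1-\mathcal A|^2&\le\frac{1}{\hbar^2}\int dt\,\langle\Phi|w|\Phi\rangle\int dt\,\langle\Psi|W|\Psi\rangle\\
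&\le x\left(1-|\mathcal A|^2\right).
\end{split}
\end{equation}
The left side is at least $(1-|\mathcal A|)^2$. Hence
\begin{equation}\label{A}
|\mathcal A|\ge\frac{1-x}{1+x}=\cos\left(2\arctan\sqrt x\right).
\end{equation}

Next, let $\Phi^-(t)$ be the solution for $H_0$ that at $t\to+\infty$ describes an intact antideuteron with the same $l$ and the same energy distribution. For a monochromatic packet, $\langle\Phi^-|\Phi\rangle=S_l^0$ and $\langle\Phi^-|\Psi\rangle\to S_l$. We can thus write $\Phi^-=e^{i\delta}\cos\theta_l\,\Phi+\sin\theta_l\,\Phi_\perp$, with $\Phi_\perp$ normalized and orthogonal to $\Phi$. Because $\|\Psi\|\le1$, at late times $|\langle\Phi_\perp|\Psi\rangle|^2\le1-|\mathcal A|^2$. Therefore
\begin{equation}
\begin{split}
|S_l|&\ge|\mathcal A|\cos\theta_l-\sqrt{1-|\mathcal A|^2}\,\sin\theta_l\\
&=\cos\left(\theta_l+\arccos|\mathcal A|\right).
\end{split}
\end{equation}
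By Eq.~(\ref{A}), $\arccos|\mathcal A|\le\vartheta_l$, which proves Eq.~(\ref{main}). The proof applies to heavier antinuclei as well, with $j$ running over all antinucleons.

Consider first the usual case in which the Coulomb field acts on the center of mass, $V_C=-Ze^2/R$. Then $C_l=0$, and $\Phi_{El}$ is the product of the deuteron wave function $\varphi(r)$ and a regular Coulomb wave $F_l$. We obtain
\begin{equation}\label{bound}
\sigma_{in}\le\frac{\pi}{k^2}\sum_l(2l+1)\,\mathcal T(x_l),
\end{equation}
where $\mathcal T(x)=4x/(1+x)^2$ for $x<1$ and $\mathcal T(x)=1$ otherwise. For relative velocity $v$,
\begin{equation}\label{xl}
x_l=\frac{2}{\hbar v}\int_0^\infty F_l^2(kR)\,\bar w(R)\,dR,\qquad
\bar w=\langle\varphi|w|\varphi\rangle .
\end{equation}
Although $x_l$ is a first-order integral, Eq.~(\ref{bound}) holds to all orders in the couplings to the breakup continuum.

The bound is close to a familiar expression. The ratio $\mathcal T(x)/(1-e^{-4x})$ has its maximum, 1.0317, near $x=0.67$. Thus
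\begin{equation}\label{OL}
\sigma_{in}\le1.032\,\frac{\pi}{k^2}\sum_l(2l+1)\left(1-e^{-4x_l}\right).
\end{equation}
For purely absorptive potentials $w=W$, and the sum is the optical-limit formula written with Coulomb--Born phases. Three-body effects can exceed it by no more than 3.2\% at any energy. A real part costs only the factor $w_j/W_j=1+(\mathrm{Re}\,U_j/W_j)^2$ in $x_l$, which is 1.1--1.5 for the potentials used below.

\section{Cross sections of inelastic antideuteron-nucleus interaction at low energies}

We now bound the integral (\ref{xl}) in closed form. We take the Hulth\'en function
\begin{equation}
\varphi(r)=\frac{N}{\sqrt{4\pi}}\,\frac{e^{-\alpha r}-e^{-\beta r}}{r},
\end{equation}
with $\alpha=0.2316$, $\beta=1.385$ and $N^2=0.78$, all in fm$^{-1}$. The density of one antinucleon at a distance $y=r/2$ from the center of mass is
\begin{equation}
n(y)=\frac{N^2e^{-4\alpha y}}{2\pi y}\,\frac{(1-e^{-\gamma y})^2}{y},\qquad\gamma=2(\beta-\alpha).
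\end{equation}
The maximum of the last factor is $0.407\gamma=0.94$ fm$^{-1}$. With lengths in fm,
\begin{equation}
\frac{(1-e^{-\gamma y})^2}{y}\le\min\left(1,\frac1y\right)\le0.125+1.6\,e^{-0.6y}.
\end{equation}
For $y\le1$ the second inequality holds because its right side is at least 1.003. For $y\ge1$, the right side multiplied by $y$ has local minima only at $y=1$ and $y=5.74$, where it equals 1.003 and 1.011. Consequently
\begin{equation}\label{ny}
n(y)\le\frac{N^2}{2\pi}\sum_{i=1}^2c_i\frac{e^{-\tau_iy}}{y},
\end{equation}
with $c_1=0.125$, $c_2=1.6$, $\tau_1=0.926$ and $\tau_2=1.526$, all in fm$^{-1}$.

The average of $e^{-\tau|\bm R-\bm r'|}/|\bm R-\bm r'|$ over the directions of $\bm r'$ is $\sinh(\tau r_<)\,e^{-\tau r_>}/(\tau r'R)$. Here $r_<$ and $r_>$ are the smaller and the larger of $r'$ and $R$. This average never exceeds $\sinh(\tau r')\,e^{-\tau R}/(\tau r'R)$. Folding Eq.~(\ref{ny}) with the potentials therefore gives
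\begin{equation}\label{wbar}
\bar w(R)\le\sum_iY_i\frac{e^{-\tau_iR}}{R},\qquad Y_i=\frac{N^2c_i}{\pi}M(\tau_i),
\end{equation}
where
\begin{equation}
M(\tau)=\int d^3r'\,\frac{w_1(r')+w_2(r')}{2}\,\frac{\sinh\tau r'}{\tau r'} .
\end{equation}
The nuclear interaction enters only through the two numbers $M(\tau_1)$ and $M(\tau_2)$.

It remains to bound $I_l=\int_0^\infty F_l^2\,e^{-\tau R}\,dR/R$. Put $\eta=Ze^2/\hbar v>0$ and $\nu=l+1+i\eta$. In an attractive field,
\begin{equation*}
F_l(\rho)=\frac{2^le^{\pi\eta/2}|\Gamma(\nu)|}{\Gamma(2l+2)}\,\rho^{l+1}e^{-i\rho}\,{}_1F_1(\nu;2l+2;2i\rho).
\end{equation*}
We write $F_l^2=F_lF_l^*$ and use the standard integral \cite{LL}
\begin{multline*}
\int_0^\infty e^{-t\rho}\rho^{c-1}\,{}_1F_1(\nu;c;p\rho)\,{}_1F_1(\nu';c;p'\rho)\,d\rho\\
=\frac{\Gamma(c)\,t^{\nu+\nu'-c}}{(t-p)^{\nu}(t-p')^{\nu'}}\,
{}_2F_1\!\left(\nu,\nu';c;\frac{pp'}{(t-p)(t-p')}\right)
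\end{multline*}
with $\nu'=\nu^*$, $c=2l+2$, $p=-p'=2i$ and $t=\tau/k$. Let $h=\tau/2k$ and $z=1/(1+h^2)$. Euler's representation of ${}_2F_1$ then gives
\begin{multline}
I_l=\frac{z^{l+1}}{4}\,e^{2\eta\arctan h}\\
\times\int_0^1\frac{u^l(1-u)^l}{(1-zu)^{l+1}}\left[\frac{u(1-zu)}{1-u}\right]^{i\eta}du .
\end{multline}
The last factor is a pure phase, so the integral is largest at $\eta=0$. At $\eta=0$ the known plane-wave result is $I_l=Q_l(\cosh\xi)/2$, where $Q_l$ is the Legendre function and $\sinh(\xi/2)=h$. Hence
\begin{equation}
I_l\le\tfrac12\,e^{2\eta\arctan h}\,Q_l(\cosh\xi).
\end{equation}
With $\lambda=l+1/2$ and $\cosh t-\cosh\xi\ge(t-\xi)\sinh\xi$, we also have
\begin{equation*}
Q_l(\cosh\xi)=\int_\xi^\infty\!\frac{e^{-\lambda t}\,dt}{\sqrt{2\cosh t-2\cosh\xi}}
\le\frac{\sqrt{\pi}\,e^{-\lambda\xi}}{\sqrt{2\lambda\sinh\xi}} .
\end{equation*}
Since $\mathcal T$ is non-decreasing, we arrive at the closed form
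\begin{equation}\label{closed}
\sigma_{in}\le\sigma_{max}=\frac{\pi}{k^2}\sum_l(2l+1)\,\mathcal T(X_l),
\end{equation}
where $\sinh(\xi_i/2)=\tau_i/2k$ and
\begin{equation}\label{X}
\begin{split}
X_l&=\frac{B_1e^{-\lambda\xi_1}+B_2e^{-\lambda\xi_2}}{\sqrt\lambda},\\
B_i&=\frac{Y_i}{\hbar v}\sqrt{\frac{\pi}{2\sinh\xi_i}}\;e^{2\eta\arctan(\tau_i/2k)} .
\end{split}
\end{equation}
No approximation to the model with $V_C=-Ze^2/R$ has been made. For $\eta\gg1$ the closed form becomes weak, and Eq.~(\ref{xl}) should be used instead.

Now let the Coulomb field act on the antiproton, so that it can polarize and split the antideuteron. Inequality (\ref{main}) is still exact, but $x_l$ and $C_l$ are no longer known exactly. We evaluate them to leading order in the dipole part of the field. This step is perturbative and is not a strict bound.

For $w_1=w_2$ the first-order dipole correction to $x_l$ vanishes. Indeed, the admixed wave is odd under $\bm r\to-\bm r$, while $\varphi$ and $w$ are even. For $C_l$, first-order Coulomb excitation \cite{WA} on a straight path with $b=\lambda/k$ gives
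\begin{equation}
C_l=\frac{4\eta^2}{b^2}\sum_f\left|\left\langle f\left|\frac{r_x}{2}\right|\varphi\right\rangle\right|^2
\zeta_f^2\left[K_0^2(\zeta_f)+K_1^2(\zeta_f)\right].
\end{equation}
Here $\zeta_f=E_fb/\hbar v$, the excitation energy $E_f$ is at least $\epsilon=2.225$ MeV, and $K_{0,1}$ are modified Bessel functions. The function $\zeta^2(K_0^2+K_1^2)$ is below 1.04 everywhere and decreases for $\zeta>0.2$. Closure, with $\langle r^2\rangle=15.0$ fm$^2$, then gives
\begin{equation}
C_l\le d^2/b^2,\qquad d=2.28\,\eta\ \mathrm{fm}.
\end{equation}

Equation (\ref{main}) implies, with $\mathcal T=\mathcal T(X_l)$,
\begin{equation}\label{cross}
1-|S_l|^2\le\mathcal T+2\sqrt{C_l\,\mathcal T(1-\mathcal T)}+C_l .
\end{equation}
For total angles below $\pi/2$ this follows from the addition formula for the sine. For larger angles it follows from $C_l\ge1-\mathcal T$. The last two terms are needed only for $l\ge L$, where $L$ is the first wave with $X_l<1$.

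As a function of $\ln X$, the quantity $\sqrt{\mathcal T(1-\mathcal T)}$ has a single maximum, equal to $1/2$, and its integral is 2. The points $\ln X_l$ are at least $\xi_1$ apart, so its sum over $l$ is at most $1/2+2/\xi_1$. The sum of the last term in Eq.~(\ref{cross}) is bounded by an integral over $b\ge L/k$. In this integral we use $C_l\le d^2/b^2$ for $b<\hbar v/\epsilon$. For larger $b$ we set $E_f=\epsilon$ and use $\int_1^\infty\zeta(K_0^2+K_1^2)\,d\zeta=K_0(1)K_1(1)<0.26$. For $L/k<\hbar v/\epsilon$, the result is $\sigma_{in}\le\sigma_{max}+\Delta_C$ with
\begin{equation}\label{Delta}
\Delta_C=\frac{4\pi d}{k}\left(\frac12+\frac{2}{\xi_1}\right)
+2\pi d^2\left(\ln\frac{\hbar vk}{\epsilon L}+0.26\right).
\end{equation}
The first term allows for the most unfavorable Coulomb-nuclear interference.

We apply these formulas to the light average nucleus of ALICE, $A=17.4$ and $Z=8.5$. For both antinucleons we use the isoscalar potential
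\begin{equation}
U_j(r)=-\frac{4\pi\hbar^2}{m_N}\,b_0\,\rho_G(r),
\end{equation}
where $\rho_G$ is the nucleon density folded with a normalized Gaussian $\propto e^{-r^2/a_G^2}$. We take two published parameter sets and adjust nothing.

Set I has $b_0=(0.40+1.25i)$ fm and $a_G=1.34$ fm. It was fitted to antiproton elastic scattering at 48 MeV and also describes annihilation on neon from 57 to 608 MeV/c \cite{Friedman}. Set II has $b_0=(1.3+1.9i)$ fm and $a_G=0.85$ fm, and was fitted to antiprotonic atoms \cite{FGM}.

The nucleon density is given the oscillator shape of oxygen, $(1+2r^2/a^2)e^{-r^2/a^2}$. We take $a=1.77$ fm, which is the point rms radius of $^{16}$O, 2.58 fm, scaled as $A^{1/3}$. Then
\begin{equation}
M(\tau)=\frac{4\pi\hbar^2A}{m_N}\,\frac{|b_0|^2}{\mathrm{Im}\,b_0}
\left(1+\frac{\tau^2a^2}{8}\right)e^{\tau^2(a^2+a_G^2)/4}.
\end{equation}
In MeV\,fm, $(Y_1,Y_2)$ equals $(1490,\ 1.673\times10^5)$ for set I and $(2396,\ 1.813\times10^5)$ for set II. The kinematics is nonrelativistic: $v=P/m_d$ and $\hbar k=PA/(A+2)$.

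As an example, take set I at $P=0.385$ GeV/c, the center of the lowest ALICE interval. Here $\hbar v=40.5$ MeV\,fm, $k=1.750$ fm$^{-1}$ and $\eta=0.302$. Equation (\ref{X}) gives $\xi_1=0.5232$, $\xi_2=0.8465$, $B_1=72.9$ and $B_2=6803$. For $l=9,\dots,16$ the values of $X_l$ are
\begin{gather*}
0.874,\quad0.382,\quad0.171,\quad0.0786,\\
0.0371,\quad0.0181,\quad0.0090,\quad0.0046 .
\end{gather*}
These waves contribute 61.4 to the sum in Eq.~(\ref{closed}), and the waves $l\le8$ contribute 81. The remaining waves are bounded by a geometric series and contribute less than 0.9. Thus $\sigma_{max}=1.47$ b. Table~\ref{t1} lists the results for other momenta.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$P$&$T_{kin}$&$\sigma_{max}$&$\sigma_{max}$&$\Delta_C$&$\sigma_{max}+\Delta_C$\\
GeV/c&MeV/n&set I&set II&&set II\\
\hline
0.20&5&2.04&2.14&0.54&2.68\\
0.30&12&1.63&1.72&0.35&2.07\\
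0.385&20&1.47&1.55&0.26&1.81\\
0.47&29&1.37&1.45&0.21&1.66\\
0.56&42&1.30&1.37&0.17&1.54\\
\hline
\end{tabular}
\caption{\label{t1}Upper bounds on $\sigma_{in}$, in barns, for $A=17.4$, $Z=8.5$. $\sigma_{max}$ is the strict bound (\ref{closed}). $\Delta_C$ is the leading-order allowance (\ref{Delta}) for Coulomb splitting, evaluated with $L$ from set I.}
\end{table}

The measured central value of about 3 b \cite{ALICE,Golubeva} is nearly twice $\sigma_{max}$ at the center of its interval. It exceeds $\sigma_{max}+\Delta_C$ by about 0.9 b even at the lower edge. The GEANT4 value, about 1.4 b, is allowed. For scale, a single antiproton of the same velocity has an annihilation cross section of $0.96\pm0.05$ b on neon (see Ref.~\cite{Friedman}).

This conclusion depends weakly on the input. Doubling all $X_l$ of set II at 0.385 GeV/c raises $\sigma_{max}$ from 1.55 to 1.80 b. Multiplying them by ten gives 2.50 b, still below 3 b after $\Delta_C$ is added. Uncertainties in the density and the potential, together with the neglected higher-order Coulomb corrections to $x_l$, would have to exceed an order of magnitude to close the gap.

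Thus the three effects proposed in Ref.~\cite{Golubeva} do not account for the ALICE central value with these potentials. We assign no statistical significance to the difference, since ALICE itself describes the excess only as possible. If confirmed, the excess would require absorption of much greater strength or range, or dynamics outside the model. One candidate is the unexplained excess in slow-antineutron annihilation, whose description requires $a_G\approx3.3$ fm \cite{Friedman}. Table~\ref{t1} does not cover such a potential.

\section{Some features of the interaction at high energies}

Above about 100 MeV/n the antinucleons can be taken to cross the nucleus on straight lines at a fixed transverse separation $\bm s$. Each interacts independently with probability $g(\bm b)$, where $0\le g\le1$. The antinucleon cross section at half the beam momentum is $\sigma_1=\int g\,d^2b\equiv\pi R_0^2$.

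The INC computes the cross section $\sigma_{abs}$ for at least one antinucleon to interact, without diffraction or Coulomb splitting. In the present picture \cite{Serber,Glauber},
\begin{equation}
\begin{split}
\sigma_{abs}&=\sigma_1+\sigma_{st}\le\sigma_{in},\\
\sigma_{st}&=\left\langle\int g(\bm b)\,[1-g(\bm b+\bm s)]\,d^2b\right\rangle .
\end{split}
\end{equation}
Here $\sigma_{st}$ is the cross section for a specified antinucleon to remain a spectator. The brackets denote the average over $|\varphi|^2$.

\emph{For any profile $g$ with a given $\sigma_1$, the stripping cross section is at least that of the black disk, and}
\begin{equation}\label{low}
\sigma_{st}\ge2R_0\langle s\rangle-\frac{\langle s^3\rangle}{12R_0}-\frac{\langle s^5\rangle}{80R_0^3}.
\end{equation}
\emph{If $g$ is axially symmetric and non-increasing in $b$, then also}
\begin{equation}\label{up}
\sigma_{st}\le2R_0\langle s\rangle+\sigma_g,\qquad\sigma_g=\int g(1-g)\,d^2b .
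\end{equation}
The common term $2R_0\langle s\rangle=\pi R_0\langle r\rangle/2$ is Serber's result for a large black nucleus \cite{Serber}. The inequalities limit its error for a nucleus of finite size with a diffuse surface.

To prove Eq.~(\ref{low}), write $\sigma_{st}=\sigma_1-\sigma_2$ with
\begin{equation}
\sigma_2=\iint g(\bm b)\,n_\perp(\bm b-\bm b')\,g(\bm b')\,d^2b\,d^2b' .
\end{equation}
Here $n_\perp$ is the distribution of $\bm s$. It is radially decreasing because $|\varphi|^2$ is. By the Riesz inequality \cite{LiebLoss}, such an integral of non-negative functions does not decrease when each function is replaced by its symmetric decreasing rearrangement. After this replacement, the convolution $n_\perp*g$ is radially non-increasing. Among functions between 0 and 1 with integral $\sigma_1$, the indicator of the disk of radius $R_0$ has the largest integral against any such function. We can therefore replace first one factor $g$ and then the other by this indicator without decreasing $\sigma_2$.

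It follows that $\sigma_{st}\ge\langle D(s)\rangle$, where
\begin{equation}
D(s)=\int_0^{\min(s,2R_0)}\sqrt{4R_0^2-t^2}\,dt
\end{equation}
is the area of the disk left uncovered by its copy shifted by $s$. For $0\le u\le1$ one has $\sqrt{1-u}\ge1-u/2-u^2/2$, and for $u>1$ the right side is negative. Putting $u=t^2/4R_0^2$ and integrating from 0 to $s$ gives Eq.~(\ref{low}).

To prove Eq.~(\ref{up}), let $\delta g=g(\bm b)-g(\bm b+\bm s)$. Then
\begin{equation*}
\sigma_{st}=\sigma_g+\frac12\left\langle\int(\delta g)^2\,d^2b\right\rangle
\le\sigma_g+\frac12\left\langle\int|\delta g|\,d^2b\right\rangle .
\end{equation*}
The level sets $g>t$ are disks of radii $R_t$. A disk and its shifted copy differ by an area of at most $4R_ts$, so $\frac12\int|\delta g|\,d^2b\le2s\int_0^1R_t\,dt$. Finally, $\int_0^1R_t^2\,dt=R_0^2$ implies $\int_0^1R_t\,dt\le R_0$, which completes the proof.

For the Hulth\'en function $\langle r\rangle=3.14$ fm, $\langle s\rangle=2.465$ fm, $\langle s^3\rangle=59.1$ fm$^3$ and $\langle s^5\rangle=4645$ fm$^5$. With lengths in fm, the lower bound reads
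\begin{equation}\label{lownum}
\sigma_{abs}\ge\pi R_0^2+4.93R_0-\frac{4.93}{R_0}-\frac{58.1}{R_0^3}.
\end{equation}
The INC of Ref.~\cite{Golubeva} uses a rigid dumb-bell of length 4.32 fm in place of $\langle r\rangle$. This enlarges the leading stripping term by 38\%.

The upper bound requires $\sigma_g$. If the nuclear thickness falls as $e^{-b/a_s}$ near the surface, then $\sigma_g\approx2\pi R_0a_s\ln2$. For $a_s=0.6$ fm this is $2\pi R_0\times0.42$ fm. In Table~\ref{t2} we assume $\sigma_g\le2\pi R_0\times0.6$ fm. The lower ends of the intervals do not depend on this assumption.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Target&$\sigma_1$&Eqs.~(\ref{low}), (\ref{up})&Experiment&INC \cite{Golubeva}\\
\hline
C&0.33&0.46--0.61&$0.437\pm0.027$&0.739\\
Al&0.56&0.75--0.93&$0.845\pm0.043$&1.144\\
Cu&0.95&1.21--1.43&$1.30\pm0.13$&1.717\\
Pb&2.06&2.45--2.77&$3.0\pm0.3$&3.084\\
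\hline
\end{tabular}
\caption{\label{t2}Antideuteron absorption cross sections at 13.3 GeV/c, in barns. The data of Ref.~\cite{Denisov71} are given as tabulated in Ref.~\cite{Golubeva}. The inputs $\sigma_1$ are rounded antiproton values at 6.65 GeV/c \cite{Denisov73}. We have not rechecked either set against the original tables.}
\end{table}

The intervals in Table~\ref{t2} have half-widths of 6--15\%. Each measured value lies inside its interval or within one standard deviation of it. The INC values exceed the data by 11, 7 and 3 standard deviations for C, Al and Cu, and lie above our intervals for all four targets. This comparison is only as reliable as the inputs $\sigma_1$. It is also subject to the ambiguity of event selection discussed in Ref.~\cite{Golubeva}.

The same bounds limit the fraction of events in which both antinucleons interact, which is $(\sigma_1-\sigma_{st})/(\sigma_1+\sigma_{st})$. For the inputs of Table~\ref{t2}, it is at most 45\% on carbon and 69\% on lead.

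\section{Conclusion}

Inequality (\ref{main}) bounds the inelastic antideuteron-nucleus cross section in the three-body optical model at every energy. When the Coulomb field acts on the center of mass, it yields the strict closed form (\ref{closed}), which needs only two moments of the antinucleon potential. This gives control of $\sigma_{in}$ from above in the region below 100 MeV/n, where the Glauber and cascade calculations lose their justification. With potentials fitted to antiproton data, the bound rules out three-body dynamics, diffraction splitting and Coulomb focusing as the source of a 3 b cross section at 0.385 GeV/c. Coulomb splitting, treated in leading order, adds at most 0.26 b. At high energies, Eqs.~(\ref{low}) and (\ref{up}) enclose the absorption cross section without a Monte Carlo calculation.

We have not obtained a lower bound below about 100 MeV/n, and the allowance for Coulomb splitting is perturbative. The method gives no multiplicities or spectra, for which a cascade generator is still needed. The bounds can be used to test such generators and the parameterizations employed in searches for cosmic antideuterons.

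\end{document}
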